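\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\def\gG{\mathfrak{G}}
\def\gN{\mathfrak{N}}
\def\ga{\mathfrak{a}}
\def\gn{\mathfrak{n}}
\def\hn{\hat{\mathfrak{n}}}
\def\bx{\boxtimes}
\def\hM{\widehat{M}}
\def\hP{\widehat{\Phi}}
\def\hJ{\hat{J}}
\def\hD{\hat{\Delta}}
\def\tJ{\tilde{J}}
\def\tD{\tilde{\Delta}}
\def\tS{\tilde{S}}
\def\tL{\tilde{\Lambda}}

\begin{document}

\title[A direct proof of the implementation theorem]
{A Direct Proof of the Implementation Theorem for Measured Quantum Groupoid Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An action of a measured quantum groupoid is implemented by a canonical unitary, built from the modular conjugation of a dual weight. Extending a theorem of S. Vaes, M. Enock proved that this unitary is a corepresentation when the action is weighted. We deduce the corepresentation identity directly from the commutation of left and right multiplications in the crossed product. The argument uses only bounded operators, and applies to every action, weighted or not. It also gives Enock's biduality theorem for weights.
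\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{intro}

\subsection{}
By a theorem of U. Haagerup \cite{H}, an action of a locally compact group on a von Neumann algebra in standard form is implemented by a canonical unitary representation. S. Vaes (\cite{V}, 4.4) proved the same for the locally compact quantum groups of \cite{KV}; an earlier attempt by J.-L. Sauvageot, for Kac algebras, is discussed in (\cite{V}, section 3). The Radon-Nikodym cocycle of a weight under such an action was then studied by T. Yamanouchi \cite{Y}, and by S. Baaj and S. Vaes \cite{BV}. The characterizations of the implementation by means of the positive cone, due to M. Daws, A. Skalski and A. Viselter \cite{DSV} and to J. Krajczok \cite{K}, take Vaes' theorem as their starting point.

\subsection{}
For the measured quantum groupoids of F. Lesieur \cite{L}, crossed products and dual weights were constructed by M. Enock in \cite{E1}. Given an action $(b,\ga)$ of such an object $\gG$, with basis $N$, on a von Neumann algebra $A$, and a weight $\psi$ on $A$ with dual weight $\tilde\psi$, he showed there that the unitary
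\[U^\ga_\psi=J_{\tilde\psi}(J_\psi\underset{N^o}{_a\otimes_\beta}J_{\hP})\]
implements $\ga$. Whether it is a corepresentation was left open. The main theorem of \cite{E2} (5.8 there) says that it is, provided that the action is \emph{weighted}, that is, that $A$ has a normal semi-finite faithful operator-valued weight onto $b(N)$. Under the same hypothesis, a biduality theorem for weights is obtained in (\cite{E2}, 7.1 and 7.3).

\subsection{}
The proof in \cite{E2} follows the plan of \cite{V}, which is the only one we know of in the literature. One shows that the question does not depend on $\psi$, and settles it for dual actions by computing a polar decomposition. By biduality, this settles it for an action on $A\,{_b*_\alpha}\,\mathcal L(H)$. To return to $A$, one builds an auxiliary weight on this larger algebra, finds its GNS construction and that of its dual weight, and extracts $U^\ga_\psi$ from a product of three unitaries. It is the auxiliary weight which requires the action to be weighted.

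\subsection{}
We give a proof which has none of these steps, and which shows that \emph{$U^\ga_\psi$ is a standard implementation for every action and every normal semi-finite faithful weight} (\ref{standard}). We apply the identity
\[XJ_{\tilde\psi}\Lambda_{\tilde\psi}(Y)=J_{\tilde\psi}YJ_{\tilde\psi}\Lambda_{\tilde\psi}(X)\]
to the usual generators of the crossed product. The outcome is a relation in which $U^\ga_\psi$ occurs three times; for a discrete group it reads $u_g=u_{gh}u_h^*$. The formula which defines the dual Haar weight $\hP$ then turns this relation into the corepresentation identity.

The idea has a classical algebraic model. When an algebra factorizes as a tensor product of two subalgebras, associativity forces the map exchanging the two factors to be compatible with their products (see \cite{CSV}). Here $U^\ga_\psi$ plays the part of that map.

No result of \cite{E2} or \cite{V} is used. Concerning crossed products, we take from \cite{E1} the GNS construction of the dual weight, without which $U^\ga_\psi$ cannot be defined, and the intertwining properties of this unitary. Both are among the preliminaries of \cite{E2} (2.4 there).

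\subsection{}
Chapter \ref{not} fixes the notations and states the results we quote.
\newline
Chapter \ref{crit} gives a sufficient condition for a unitary to be a corepresentation.
\newline
Chapter \ref{impl} verifies this condition for $U^\ga_\psi$, which proves the main theorem.
\newline
Chapter \ref{bidual}, which is not needed for the main theorem, verifies it for a second unitary, and so obtains the biduality theorem for weights.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and notations}
\label{not}
All weights and operator-valued weights are normal, semi-finite and faithful. For a weight $\varphi$, the symbols $\gN_\varphi$, $H_\varphi$, $\Lambda_\varphi$, $S_\varphi$, $J_\varphi$, $\Delta_\varphi$, $\sigma^\varphi$ have their usual meaning \cite{T}. The commutation of left and right multiplications is expressed by
\begin{equation}
\label{LR}
xJ_\varphi\Lambda_\varphi(y)=J_\varphi yJ_\varphi\Lambda_\varphi(x)\qquad(x,y\in\gN_\varphi).
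\end{equation}

\subsection{Relative tensor products and fiber products (\cite{C}, \cite{S}, \cite{E1} chapter 2)}
\label{spatial}
Fix a von Neumann algebra $N$ and a weight $\nu$ on it. A left (resp. right) module is a Hilbert space with a normal unital representation (resp. anti-representation) of $N$; module maps are bounded. For a right module $E$ and a left module $F$, let $D(E_N)$ and $D(_NF)$ be the dense subspaces of $\nu^o$-bounded and $\nu$-bounded vectors. Module maps send bounded vectors to bounded vectors.

We write $E\bx F$ for the relative tensor product over $\nu$. Vectors $\xi\in D(E_N)$ and $\eta\in D(_NF)$ give bounded operators
\[\lambda_\xi:F\to E\bx F,\quad \zeta\mapsto\xi\bx\zeta,\qquad\qquad\rho_\eta:E\to E\bx F,\quad \zeta\mapsto\zeta\bx\eta.\]
The following rules will be in constant use.

(a) For a right module map $x$ and a left module map $y$, we have $(x\bx y)\lambda_\xi=\lambda_{x\xi}\,y$ and $(x\bx y)\rho_\eta=\rho_{y\eta}\,x$.

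(b) If $G$ is a bimodule, $E\bx G$ is a right module through its last leg, and $G\bx F$ is a left module through its first leg. The operators $\lambda_\xi:G\to E\bx G$ and $\rho_\eta:G\to G\bx F$ are module maps. The product $\bx$ is associative, with $\lambda_\xi\bx 1=\lambda_\xi$ and $1\bx\rho_\eta=\rho_\eta$.

(c) If $\xi$ runs through a dense set of bounded vectors, the ranges of the $\lambda_\xi$ are total in $E\bx F$; likewise for the $\rho_\eta$. If a family of left module maps $y_i$ is \emph{separating}, that is, $\bigcap_i\ker y_i=0$, then so is the family $1\bx y_i$. Indeed, the ranges of the $y_i^*$ are total, and $(1\bx y_i^*)\lambda_\xi=\lambda_\xi y_i^*$.

(d) Let $P$ and $Q$ be von Neumann algebras on $E$ and $F$ which contain the images of $N$. Their fiber product $P*Q$ is the commutant of the operators $x\bx y$, with $x\in P'$, $y\in Q'$. The fiber product $\pi_1*\pi_2$ of normal homomorphisms of $P$ and $Q$ satisfies
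\[(\pi_1*\pi_2)(X)(f\bx g)=(f\bx g)X\qquad(X\in P*Q)\]
whenever $fx=\pi_1(x)f$ for all $x\in P$, and $gy=\pi_2(y)g$ for all $y\in Q$.

\subsection{Measured quantum groupoids (\cite{L}, \cite{E1} chapter 3)}
\label{MQG}
Throughout, $\gG=(N,M,\alpha,\beta,\Gamma,T,T',\nu)$ is a measured quantum groupoid, $\Phi=\nu\circ\alpha^{-1}\circ T$, $H=H_\Phi$ and $J=J_\Phi$. We regard $H$ as a bimodule, with left action $\alpha$ and right action $\beta$. The coproduct $\Gamma$ represents $M$ on $H\bx H$, and
\[\Gamma(\alpha(n))=\alpha(n)\bx 1,\qquad\Gamma(\beta(n))=1\bx\beta(n)\qquad(n\in N).\]
Put $\hat\beta(n)=J\alpha(n^*)J$. The pseudo-multiplicative unitary $W$ maps $H\bx H$ onto $H\underset{\nu^o}{_\alpha\otimes_{\hat\beta}}H$, and
\begin{equation}
\label{GammaW}
\Gamma(y)=W^*(1\underset{N^o}{_\alpha\otimes_{\hat\beta}}y)W\qquad(y\in M).
\end{equation}
For $\zeta\in D(_NH)$, let $\ell_\zeta$ be the operator $\eta\mapsto\zeta\underset{\nu^o}{_\alpha\otimes_{\hat\beta}}\eta$. The dual algebra $\hM$ is generated by the slices $(\omega_{\xi,\zeta}*id)(W)=\ell_\zeta^*W\lambda_\xi$, where $\xi\in D(H_N)$. It contains $\alpha(N)$, and carries the weight $\hP=\nu\circ\alpha^{-1}\circ\widehat T$, whose GNS space is identified with $H$. We put $\hJ=J_{\hP}$ and $\hD=\Delta_{\hP}$. Then $\hJ$ and $\hD^{it}$ normalize $M$, and $\hJ\alpha(n^*)\hJ=\beta(n)$. So $\hM$ consists of right module maps, $\hM'$ of left module maps, and $M'$ of bimodule maps; moreover $\hJ$ exchanges $D(H_N)$ and $D(_NH)$.

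Let $\gn=\gN_\Phi\cap\gN_T$ and $\hn=\gN_{\hP}\cap\gN_{\widehat T}$. For $c\in\gN_{\hP}$, we write
\[c'=\hJ c\hJ,\qquad\xi_c=\Lambda_{\hP}(c),\qquad\eta_c=\hJ\Lambda_{\hP}(c).\]
Thus $\eta_c$ is the GNS vector of $c'$ for the commutant weight on $\hM'$. The subspaces $J\Lambda_\Phi(\gn)$ and $\{\eta_c,\ c\in\hn\}$ are dense in $H$ and contained in $D(_NH)$ (\cite{E1}, 2.2). Conversely,
\begin{equation}
\label{bounded}
c\in\gN_{\hP}\ \text{ and }\ \xi_c\in D(H_N)\quad\Longrightarrow\quad c\in\hn.
\end{equation}
Indeed, there is then a constant $C$ such that, for $n$ in the Tomita algebra of $\nu$,
\[\langle\alpha^{-1}\widehat T(c^*c),\omega_{\Lambda_\nu(n)}\rangle=\|\Lambda_{\hP}(c\,\alpha(n))\|^2=\|\beta(\sigma^\nu_{i/2}(n))\xi_c\|^2\leq C\|\Lambda_\nu(n)\|^2,\]
and $\widehat T(c^*c)$ is bounded by lower semi-continuity.

The weight $\hP$ is constructed so that $(\Lambda_{\hP}((\omega*id)(W))|\Lambda_\Phi(y))=\omega(y^*)$ for $y\in\gN_\Phi$, whenever the right side is bounded in $\Lambda_\Phi(y)$ (\cite{E1}, 3.10 and 4.8; recalled in \cite{E3}, 2.2). We need the case $\omega=\omega_{\xi,J\Lambda_\Phi(x)}$, with $x\in\gn$ and $\xi\in D(H_N)$. By (\ref{LR}), it reads
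\begin{equation}
\label{Fourier}
\ell_{J\Lambda_\Phi(x)}^*W\lambda_\xi\in\gN_{\hP}\qquad\text{and}\qquad\Lambda_{\hP}(\ell_{J\Lambda_\Phi(x)}^*W\lambda_\xi)=Jx^*J\xi.
\end{equation}

\subsection{Corepresentations (\cite{E1} 5.1, 5.5; \cite{E2} 2.2)}
\label{corep}
Let $K$ be a bimodule, with faithful left action $a$ and faithful right action $b$. A corepresentation on $K$ is a unitary $V$ from $K\underset{\nu^o}{_a\otimes_\beta}H$ onto $K\bx H$ with certain properties. We always write $V=v\sigma$, where $\sigma$ is the flip from $K\underset{\nu^o}{_a\otimes_\beta}H$ onto $H\bx K$. In this way, only the product $\bx$ occurs.

Let us call a unitary $v:H\bx K\to K\bx H$ \emph{admissible} if it is a bimodule map and
\[v(z\bx 1)=(1\bx z)v\qquad(z\in M').\]
Then $V=v\sigma$ has the intertwining properties required of a corepresentation, and its slices $(\omega_{k,k'}*id)(V)=\lambda_{k'}^*v\rho_k$ commute with $M'$, hence lie in $M$.

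Let $M_*^{\alpha,\beta}$ be the span in $M_*$ of the forms $\omega_\xi$, for $\xi\in D(_NH)\cap D(H_N)$. It is an algebra for the product $\omega_{\xi_1}\omega_{\xi_2}=\omega_{\xi_1\bx\xi_2}\circ\Gamma$. For admissible $v$, the unitary $V$ is a \emph{corepresentation} of $\gG$ when the linear map on $M_*^{\alpha,\beta}$ given by
\[\omega_\xi\mapsto(id*\omega_\xi)(V)=\rho_\xi^*v\lambda_\xi\]
is multiplicative.

\subsection{Actions, crossed products and dual weights (\cite{E1} 6.1, 9.1, 13.2--13.4)}
\label{crossed}
An action $(b,\ga)$ of $\gG$ on $A$ consists of an anti-homomorphism $b:N\to A$ and a homomorphism $\ga:A\to A*M$, both normal, unital and injective, with $\ga(b(n))=1\bx\beta(n)$ and $(\ga*id)\ga=(id*\Gamma)\ga$.

Let $\psi$ be a weight on $A$. Then $K=H_\psi$ is a bimodule, with right action $b$ and left action $a(n)=J_\psi b(n^*)J_\psi$. The crossed product $A\rtimes_\ga\gG$ is generated on $K\bx H$ by $\ga(A)$ and $1\bx\hM'$. This representation is the GNS representation of the dual weight $\tilde\psi$, for a GNS map $\tL$ such that (\cite{E1}, 13.3)
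\begin{equation}
\label{GNS}
\tL((1\bx d')\ga(x))=\Lambda_\psi(x)\bx\eta_d\qquad(x\in\gN_\psi,\ d\in\hn).
\end{equation}
We write $\tS$, $\tJ$, $\tD$ for the modular objects of $\tilde\psi$. Let $j:H\bx K\to K\bx H$ be the anti-unitary $\xi\bx k\mapsto J_\psi k\bx\hJ\xi$, and put
\[u=\tJ j,\qquad\mathcal J=j\sigma=J_\psi\underset{N^o}{_a\otimes_\beta}\hJ,\qquad U^\ga_\psi=u\sigma=\tJ\mathcal J.\]
In our notations, (\cite{E1}, 13.4) states that
\begin{equation}
\label{implements}
u\text{ is admissible, and }\ \ga(x)=u(1\bx x)u^*\ \text{ for all }x\in A.
\end{equation}
From this and $u=\tJ j$, we get, for $x\in A$ and $w\in\beta(N)'$,
\begin{equation}
\label{right}
\tJ\ga(x)\tJ=J_\psi xJ_\psi\bx 1,\qquad\tJ(1\bx\hJ w\hJ)\tJ=u(w\bx 1)u^*.
\end{equation}
A \emph{standard implementation} of $\ga$ is a corepresentation $V$ on $K$ such that $V^*=\mathcal J^{-1}V\mathcal J^{-1}$ and $\ga(x)=V(x\underset{N^o}{_a\otimes_\beta}1)V^*$ for all $x\in A$.

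%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A criterion for corepresentations}
\label{crit}
The product of $\hM$ gives a map $\xi_c\bx\eta_d\mapsto c\eta_d=d'\xi_c$, which is in general unbounded. The slices of $W$ are bounded substitutes for it (\ref{mult}), and they lead to our criterion (\ref{criterion}). We denote by $\mathcal I$ the set of bounded operators $m:H\bx H\to H$ such that $m\Gamma(y)=ym$ for all $y\in M$. These are bimodule maps.

\subsection{Lemma}
\label{mult}
{\it For $x\in\gn$, put $m_x=\ell_{J\Lambda_\Phi(x)}^*W$ and $z_x=Jx^*J\in M'$. Then:
\newline
(i) the operators $m_x$ belong to $\mathcal I$, and form a separating family;
\newline
(ii) for $\xi\in D(H_N)$, the operator $c=m_x\lambda_\xi$ belongs to $\hn$, and $\xi_c=z_x\xi$;
\newline
(iii) for $d\in\hn$, we have $m_x\rho_{\eta_d}=d'z_x$.}

\begin{proof}
By (\ref{GammaW}), $m_x$ belongs to $\mathcal I$. The family is separating because $W$ is unitary and the ranges of the $\ell_{J\Lambda_\Phi(x)}$ are total. As $z_x\xi$ belongs to $D(H_N)$, (ii) follows from (\ref{Fourier}) and (\ref{bounded}). Finally, with $\xi$ and $c$ as in (ii), formula (\ref{LR}) for $\hP$ gives
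\[m_x\rho_{\eta_d}\xi=c\,\eta_d=d'\xi_c=d'z_x\xi,\]
and (iii) follows by density.
\end{proof}

\subsection{Proposition}
\label{criterion}
{\it Let $K$ be a bimodule as in \ref{corep}, and $v:H\bx K\to K\bx H$ an admissible unitary such that
\begin{equation}
\label{exchange}
(1\bx d')\,v\,\lambda_{\xi_c}=v\,(c\bx 1)\,v^*\rho_{\eta_d}\qquad(c,d\in\hn).
\end{equation}
Let $v^{(2)}$ be the unitary $(v\bx 1)(1\bx v)$ from $H\bx H\bx K$ onto $K\bx H\bx H$. Then:
\newline
(i) $(1\bx m)v^{(2)}=v(m\bx 1)$ for every $m\in\mathcal I$;
\newline
(ii) $v\sigma$ is a corepresentation of $\gG$.}

\begin{proof}
Take $x\in\gn$, $\xi\in D(H_N)$, $k\in K$, $d\in\hn$, and put $c=m_x\lambda_\xi$. Then
\begin{align*}
(1\bx m_x)(v\bx 1)(\xi\bx k\bx\eta_d)
&=(1\bx d'z_x)\,v(\xi\bx k)&&\text{by \ref{mult}(iii)}\\
&=(1\bx d')\,v(\xi_c\bx k)&&\text{by admissibility and \ref{mult}(ii)}\\
&=v(c\bx 1)\,v^*(k\bx\eta_d)&&\text{by (\ref{exchange})}\\
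&=v(m_x\bx 1)(1\bx v^*)(\xi\bx k\bx\eta_d)&&\text{as }c=m_x\lambda_\xi.
\end{align*}
The vectors $\xi\bx k\bx\eta_d$ are total in $H\bx K\bx H$, so (i) holds for $m=m_x$.

For an arbitrary $m\in\mathcal I$, the operator $m_xm^*$ lies in $M'$. Therefore
\[(1\bx m_x)\,v^{(2)}(m^*\bx 1)=v(m_xm^*\bx 1)=(1\bx m_x)(1\bx m^*)v.\]
The family $1\bx m_x$ is separating, by \ref{spatial}(c), so $v^{(2)}(m^*\bx 1)=(1\bx m^*)v$. As $v$ and $v^{(2)}$ are unitary, taking adjoints gives (i).

Let now $\xi_1,\xi_2\in D(_NH)\cap D(H_N)$. The vector $\Xi=\lambda_{\xi_1}\xi_2=\rho_{\xi_2}\xi_1$ of $H\bx H$ is bounded on both sides, with $\lambda_\Xi=\lambda_{\xi_1}\lambda_{\xi_2}$ and $\rho_\Xi=\rho_{\xi_2}\rho_{\xi_1}$. Since $M$ is standard on $H$, there is $\xi\in H$ with $\omega_\xi=\omega_\Xi\circ\Gamma=\omega_{\xi_1}\omega_{\xi_2}$ on $M$. The map $\Gamma(y)\Xi\mapsto y\xi$, extended by $0$ on $(\Gamma(M)\Xi)^\perp$, is a partial isometry $m\in\mathcal I$, with $m\Xi=\xi$ and $m^*\xi=\Xi$. So $\xi$ is bounded on both sides. Using (i), and then \ref{spatial}(a) and (b), we get
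\[\rho_\xi^*v\lambda_\xi=\rho_\xi^*v(m\bx 1)\lambda_\Xi=\rho_\Xi^*v^{(2)}\lambda_\Xi
=\rho_{\xi_1}^*v\,\rho_{\xi_2}^*\lambda_{\xi_1}\,v\lambda_{\xi_2}
=(\rho_{\xi_1}^*v\lambda_{\xi_1})(\rho_{\xi_2}^*v\lambda_{\xi_2}),\]
which is (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The standard implementation of an arbitrary action}
\label{impl}
From now on, $(b,\ga)$ is any action of $\gG$ on a von Neumann algebra $A$, $\psi$ is any weight on $A$, and the notations are those of \ref{crossed}. We write out (\ref{LR}) for the dual weight (\ref{key}), and the main theorem follows (\ref{standard}). The lemma is stated in a form which will serve again in \ref{cocycle}.

\subsection{Lemma}
\label{key}
{\it Let $X\in A\rtimes_\ga\gG$, and let $L:K\to K\bx H$ be a bounded operator with $Lp=(p\bx 1)L$ for all $p\in A'$. Suppose that $\tL(X\ga(x))=L\Lambda_\psi(x)$ for all $x\in\gN_\psi$ (in particular, $X\ga(x)\in\gN_{\tilde\psi}$). Then}
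\[X\,u\,\lambda_{\xi_c}=u\,(c\bx 1)\,u^*L\qquad(c\in\hn).\]

\begin{proof}
Let $x,y\in\gN_\psi$, and put
\[k=xJ_\psi\Lambda_\psi(y)=J_\psi yJ_\psi\Lambda_\psi(x),\qquad Y=(1\bx c')\ga(y).\]
By (\ref{GNS}), $\tJ\tL(Y)=u(\xi_c\bx J_\psi\Lambda_\psi(y))$. Hence (\ref{implements}) gives
\[X\ga(x)\,\tJ\tL(Y)=Xu(\xi_c\bx k).\]
On the other hand, (\ref{right}) gives
\[\tJ Y\tJ\,\tL(X\ga(x))=u(c\bx 1)u^*(J_\psi yJ_\psi\bx 1)L\Lambda_\psi(x)=u(c\bx 1)u^*Lk.\]
The two left sides are equal, by (\ref{LR}) for $\tilde\psi$, and the vectors $k$ are total in $K$.
\end{proof}

\subsection{Theorem}
\label{standard}
{\it For every action $(b,\ga)$ of a measured quantum groupoid $\gG$ on a von Neumann algebra $A$, and every normal semi-finite faithful weight $\psi$ on $A$, the unitary $U^\ga_\psi$ is a corepresentation of $\gG$, and a standard implementation of $\ga$.}

\begin{proof}
Let $d\in\hn$. By (\ref{GNS}), Lemma \ref{key} applies to $X=1\bx d'$ and $L=\rho_{\eta_d}$. Its conclusion is (\ref{exchange}) for the admissible unitary $u$. So $U^\ga_\psi=u\sigma$ is a corepresentation, by \ref{criterion}. It implements $\ga$ by (\ref{implements}), and $(U^\ga_\psi)^*=\mathcal J^{-1}\tJ=\mathcal J^{-1}U^\ga_\psi\mathcal J^{-1}$.
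\end{proof}

\subsection{Remark}
For weighted actions, \ref{standard} is (\cite{E2}, 5.8). For $N=\mathbb C$, it is (\cite{V}, 4.4), written for right actions. In that case all vectors are bounded and, with $U=U^\ga_\psi$, the first display in the proof of \ref{criterion} already says that $W_{23}U_{12}U_{13}=U_{13}W_{23}$, that is, $(id\otimes\Gamma)(U)=U_{12}U_{13}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Biduality of weights}
\label{bidual}
After a lemma on $\tD$ (\ref{modular}), we recall Enock's Radon-Nikodym derivative $D_t$ of a weight under an action (\ref{defder}). We show that $D_t^*U^\ga_\psi$ also satisfies the criterion \ref{criterion}. Thus $D_t$ is a quotient of two corepresentations, and this gives the cocycle identity (\ref{cocycle}).

Three more properties of the dual weight are used here (\cite{E1}, 13.2, 13.3 and 13.6).

(a) We have $\sigma^{\tilde\psi}_t\circ\ga=\ga\circ\sigma^\psi_t$.

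(b) Let $F=\hJ\hD^{-1/2}$, so that $F\eta_d=\eta_{d^*}$ for $d\in\hn\cap\hn^*$. For such $d$, $\eta=\eta_d$, and $x,y\in\gN_\psi$, we have
\begin{equation}
\label{S}
\tS\,\ga(y^*)(\Lambda_\psi(x)\bx\eta)=\ga(x^*)(\Lambda_\psi(y)\bx F\eta),
\end{equation}
and the vectors $\ga(y^*)(\Lambda_\psi(x)\bx\eta_d)$ span a core for $\tS$.

(c) Let $\overline{\psi_\ga}$ be the bidual weight, carried by the biduality theorem to the algebra $A*\mathcal L(H)=(A'\bx 1)'$. Its spatial derivative $d\overline{\psi_\ga}/d\psi^o$ is $\tD$.

By (c), the next lemma is equivalent to (\cite{E2}, 3.8). We prove it from (\ref{S}), in the manner of (\cite{V}, section 3); for $N=\mathbb C$, the first step is (\cite{V}, 3.11).

\subsection{Lemma}
\label{modular}
{\it For $z\in M'$ and $t\in\mathbb R$, put $\kappa_t(z)=\hD^{-it}z\hD^{it}\in M'$. Then}
\[\tD^{it}(1\bx z)\tD^{-it}=1\bx\kappa_t(z).\]

\begin{proof}
Let $\mathcal E$ be the set of $\eta\in\mathcal D(F)$ such that $\eta$ and $F\eta$ lie in $D(_NH)$. We first extend (\ref{S}) to $\eta\in\mathcal E$, by the usual truncation of Hilbert algebra theory (\cite{T}, VI.1). The map $\xi_c\mapsto c\eta$, for $c\in\gN_{\hP}\cap\gN_{\hP}^*$, has a closure $Y$ affiliated with $\hM'$, and $Y^*\xi_c=cF\eta$. Let $p_n$ and $q_n$ be the spectral projections of $YY^*$ and $Y^*Y$ for $[0,n]$, and let $d_n=\hJ Yq_n\hJ$. Then $d_n\in\gN_{\hP}\cap\gN_{\hP}^*$, with $\eta_{d_n}=p_n\eta$ and $\eta_{d_n^*}=q_nF\eta$. These two vectors lie in $D(_NH)$, so $d_n\in\hn\cap\hn^*$ by (\ref{bounded}). As $1\bx p_n$ and $1\bx q_n$ increase to $1$, and $\tS$ is closed, (\ref{S}) holds for $\eta$.

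By density, we may suppose $z$ entire for $\kappa$. Put $w=\kappa_{-i/2}(z)$. For $\eta\in\mathcal E$, we have $Fz\eta=\hJ w\hJ F\eta$; since $z$ and $\hJ w\hJ$ belong to $M'$, we get $z\eta\in\mathcal E$. As $1\bx M'$ commutes with $\ga(A)$, formula (\ref{S}) and the core property give $(1\bx\hJ w\hJ)\tS\subset\tS(1\bx z)$. By (\ref{right}) and admissibility, $\tJ(1\bx\hJ w\hJ)\tJ=1\bx w$. Therefore, for every entire $z$,
\[(1\bx\kappa_{-i/2}(z))\tD^{1/2}\subset\tD^{1/2}(1\bx z).\]
Let $\Xi$, $\Xi'$ be vectors with compact spectral support for $\log\tD$. The entire function
\[s\mapsto\big((1\bx\kappa_s(z))\tD^{is}\Xi\,\big|\,\tD^{i\bar s}\Xi'\big)\]
is bounded on horizontal strips. The last inclusion, applied to $\kappa_s(z)$, shows that it has period $i/2$. So it is constant, which proves the lemma.
\end{proof}

\subsection{Definitions (\cite{E2}, 4.1, 4.4, 7.2)}
\label{defder}
The weight $\psi$ is \emph{lifted} from $\nu^o$ if $\sigma^\psi_t(b(n))=b(\sigma^\nu_{-t}(n))$ for all $n$ and $t$. Such weights exist exactly when the action is weighted (\cite{T}, IX.4.18).

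Suppose $\psi$ lifted. Then $\Delta_\psi^{it}$ and $\hD^{-it}$ induce, through $b$ and $\alpha$, the same $\nu$-preserving automorphism $\sigma^\nu_{-t}$ of $N$. So the formula
\[Q_t(k\bx\eta)=\Delta_\psi^{it}k\bx\hD^{-it}\eta\qquad(k\in K,\ \eta\in D(_NH))\]
defines a one-parameter unitary group on $K\bx H$. It acts on $A'\bx 1$ as $\mathrm{Ad}\,\Delta_\psi^{it}$ does on $A'$. By Connes' theorem (\cite{T}, IX.3.11), there is a unique weight $\underline\psi$ on $A*\mathcal L(H)$ with $(d\underline\psi/d\psi^o)^{it}=Q_t$. The \emph{Radon-Nikodym derivative} of $\psi$ under $\ga$ is the Connes cocycle
\[D_t=(D\psi\circ\ga:D\psi)_t=(D\overline{\psi_\ga}:D\underline\psi)_t.\]

\subsection{Theorem}
\label{cocycle}
{\it Suppose that $\psi$ is lifted from $\nu^o$, and let $t\in\mathbb R$. Then:
\newline
(i) $D_t=\tD^{it}Q_t^*$, and this unitary belongs to $A*(M\cap\beta(N)')$;
\newline
(ii) $D_t^*U^\ga_\psi$ is a corepresentation of $\gG$;
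\newline
(iii) $D_t$ is an $\ga$-cocycle: $(id*\Gamma)(D_t)=(\ga*id)(D_t)\,(D_t\bx 1)$.}

\begin{proof}
Write $D=D_t$. The formula in (i) is the expression of a Connes cocycle by spatial derivatives, and $D$ commutes with $A'\bx 1$. The unitaries $\tD^{it}$ and $Q_t$ induce the same automorphism of $1\bx M'$, by \ref{modular}. They both send $1\bx\beta(n)$ to $1\bx\beta(\sigma^\nu_{-t}(n))$: the first because $1\bx\beta(n)=\ga(b(n))$, the second because $\beta(n)=\hJ\alpha(n^*)\hJ$. This proves (i), and shows that $v=D^*u$ is admissible.

Let $d\in\hn$ and $e=\sigma^{\hP}_t(d)\in\hn$. We have $\eta_e=\hD^{it}\eta_d$ and $1\bx e'=Q_t^*(1\bx d')Q_t$. Hence the operator
\[X=D(1\bx d')D^*=\sigma^{\tilde\psi}_t(1\bx e')\]
belongs to $A\rtimes_\ga\gG$. For $x\in\gN_\psi$, the element $X\ga(x)$ is the image under $\sigma^{\tilde\psi}_t$ of $(1\bx e')\ga(\sigma^\psi_{-t}(x))$, so (\ref{GNS}) gives
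\[\tL(X\ga(x))=\tD^{it}(\Delta_\psi^{-it}\Lambda_\psi(x)\bx\hD^{it}\eta_d)=D\rho_{\eta_d}\Lambda_\psi(x).\]
Lemma \ref{key}, with $L=D\rho_{\eta_d}$, now yields
\[D(1\bx d')D^*u\lambda_{\xi_c}=u(c\bx 1)u^*D\rho_{\eta_d}\qquad(c\in\hn).\]
This is (\ref{exchange}) for $v$, and (ii) follows from \ref{criterion}.

We have $D=uv^*$. For $m\in\mathcal I$, we apply \ref{criterion}(i) to $u$ and to $v$, and then \ref{spatial}(d):
\[(1\bx m)\,u^{(2)}(v^{(2)})^*=D(1\bx m)=(1\bx m)(id*\Gamma)(D).\]
As the operators $1\bx m$ form a separating family,
\[(id*\Gamma)(D)=u^{(2)}(v^{(2)})^*=(u\bx 1)(1\bx D)(u^*\bx 1)\,(D\bx 1).\]
Finally, by (\ref{implements}), we may take $f=u\lambda_\xi$ and $g=1$ in \ref{spatial}(d), for any $\xi\in D(H_N)$. This gives $(\ga*id)(D)=(u\bx 1)(1\bx D)(u^*\bx 1)$, whence (iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
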